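\documentclass[11pt]{amsart}
\usepackage{amssymb,array}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\II}{\mathbb{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\SK}{\bS^{\bK}}
\newcommand{\GK}{\bG^{\bK}}
\newcommand{\SD}{\mathrm{SD}}
\newcommand{\Sgn}{\mathbf{Sgn}}
\newcommand{\Dig}{\mathbf{Dig}}
\newcommand{\nil}{\mathbf{Nil}}
\newcommand{\lft}{\mathbf{Left}}
\newcommand{\rgt}{\mathbf{Right}}
\newcommand{\pair}{\mathbf{Pair}}
\newcommand{\amb}{\mathbf{Amb}}
\newcommand{\inj}{\mathbf{in}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\dd}{\mathord{\downdownarrows}}
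\newcommand{\low}{\mathord{\downarrow}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\rt}[2]{#2\rest_{#1}}
\newcommand{\br}{\mathrel{\mathbf{r}}}
\newcommand{\ccase}[2]{\mathbf{case}\ #1\ \mathbf{of}\ \{#2\}}
\newcommand{\Def}{\overset{\mathrm{Def}}{=}}
\newcommand{\eqnu}{\overset{\nu}{=}}
\newcommand{\eqrec}{\overset{\mathrm{rec}}{=}}

\title{Concurrent Gray Code: the Exact Number of Threads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A program that turns Tsuiki's infinite Gray code into signed digit code has to run several computations side by side. Spreen and Berger defined concurrent versions of both codes and proved them equivalent, for real numbers and for non-empty compact sets. Their definitions put no bound on the number of threads that compete for a digit. We obtain the same equivalences with two threads per Gray digit, three per signed digit of a real number, and six per node in the signed digit tree of a compact set. None of these numbers can be lowered. More generally, we decide every inclusion between the two codes, for all numbers of threads. Each is either derivable in an extension of Concurrent Fixed Point Logic or has no continuous realiser. In particular, translating the deterministic Gray code of compact sets takes exactly three threads. We also show that the equivalences of Spreen and Berger cannot be realised without a parallel case construct, and that for the digital trees belonging to the Hausdorff metric every further thread adds strength.
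\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Exact computation on the interval $\II=[-1,1]$ is commonly based on streams of the signed digits $-1,0,1$. Tsuiki's infinite Gray code~\cite{ts} removes the redundancy of such streams by allowing one entry to stay undefined. A program reading Gray code therefore cannot afford to wait for any particular entry. It has to evaluate two of them at once and continue with the first answer.

Berger and Tsuiki~\cite{ifp,amb} described the two codes by co-inductive predicates $\bS$ and $\bG$, so that translations can be extracted from proofs of inclusions. Their Concurrent Fixed Point Logic (CFP) has a modality $\dd(A)$, whose realisers consist of two competing threads. Placing it in front of each signed digit gives a predicate $\bS_2$, and they proved $\bS\subseteq\bG\subseteq\bS_2$. Modalities for more threads appear in Berger's earlier system~\cite{be} and in work on Gaussian elimination~\cite{gauss}.

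Spreen and Berger~\cite{sb} obtained an equivalence by using the iterated modality
\[
\dd_*(A)\overset{\mu}{=}\dd(A\lor\dd_*(A)),
\]
whose realisers are finite trees of threads of arbitrary size. Write $\bS_n$ and $\bG_n$ for the codes with $n$ threads per digit, where $n$ is a positive integer or $*$, and $\SK_n$ and $\GK_n$ for their analogues for compact sets. In this notation the main theorems of~\cite{sb} are
\[
\bS_*=\bG_*\qquad\text{and}\qquad\SK_*=\GK_*.
\]
That paper also has $\GK_1\subseteq\SK_*$. Its conclusion points out that the iterated modality was used here, although two threads had been enough for points.

We show that the iteration can be cut off, and determine where. The main results are
\[
\bG_2=\bS_3=\bS_*=\bG_*\qquad\text{and}\qquad\GK_2=\SK_6=\SK_*=\GK_*,
\]
with all finite indices optimal. Moreover, $\GK_1\subseteq\SK_3$, whereas $\GK_1\subseteq\SK_2$ is not realisable. Theorem~\ref{thm-main} decides all inclusions between these predicates. In particular, the chain $\bS\subseteq\bG\subseteq\bS_2$ is strict, and $\bS_2$ is equivalent to none of the Gray code predicates.

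The positive results rest on a new rule, which sorts a tree of threads by the answers they give. The negative results hold for all continuous maps on the domain of realisers, so they survive any realisable extension of the logic. They have two sources. One is that incompatible answers in different threads still have a common upper bound in the domain. The other is Lebesgue's covering theorem. A related link between dimension and the number of undefined entries in a code was found by Tsuiki~\cite{ts04}. Throughout, what we count are the threads of one concurrent choice in a code. We do not count the processes a translation uses internally.

Two further strengthenings suggest themselves, and we show that both fail. The first is to dispense with the parallel case construct, which was added to the programming language in~\cite{sb}. It turns out that already $\bG_*\subseteq\bS_*$ has no sequential realiser. The second is to replace $\SK_n$ by the more liberal digital trees of~\cite{bs}, which correspond to the Hausdorff metric. For these no finite number of threads suffices, and no code that depends continuously on the compact set can be translated into them.

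Section~\ref{sec-prog} recalls programs and realisability, and Section~\ref{sec-conn} introduces the new rules. The inclusions are derived in Section~\ref{sec-points} for points and in Section~\ref{sec-sets} for compact sets. Section~\ref{sec-lower} contains the lower bounds. Sequential programs and digital trees are treated in Sections~\ref{sec-seq} and~\ref{sec-trees}.

\section{Programs and realisability}\label{sec-prog}

We work in the setting of \cite[Sections 4 and 5]{sb} and recall what is needed. Programs are terms of a lazy $\lambda$-calculus with recursion, case expressions and the constructors $\nil$, $\lft$, $\rgt$, $\pair$ and $\amb$. They denote elements of a Scott domain $(D,\sqsubseteq)$. An element is \emph{defined} if it differs from $\bot$.

We admit $\amb$ in every finite arity and write it $\langle a_1,\dots,a_n\rangle$, with $\langle a,b\rangle=\amb(a,b)$ and $\langle a\rangle=a$. Denotationally this is a lazy tuple. Operationally its components, the \emph{threads}, compete. Strict application $f\low a$ equals $f\,a$ for defined $a$, and $\bot$ otherwise.

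In~\cite{sb} the clauses of a case expression may overlap, provided they are compatible. A program is called \emph{sequential} if each of its case expressions only branches on the head constructor of one argument, as in~\cite{ifp,amb}. We use overlapping clauses for the guard
\[
[a_1,\dots,a_n]\triangleright b=\begin{cases}b&\text{if some $a_i$ is defined,}\\ \bot&\text{otherwise.}\end{cases}
\]
For $n=1$ it is obtained by strict application. For $n=2$ it is
\[
\ccase{\pair([a_1]\triangleright\nil,\,[a_2]\triangleright\nil)}{\pair(\nil,\_)\to b;\ \pair(\_,\nil)\to b},
\]
and larger $n$ are reached by iteration.

Every formula $A$ has a type $\tau(A)$ and a set of realisers, and $a\br A$ means that $a$ is one of them. \emph{Non-computational} (nc) formulas, such as order relations between reals or inclusions between sets, have the realiser $\nil$ if they are true. True nc formulas may be used as axioms. Quantifiers are realised uniformly. A realiser of $A_1\lor\dots\lor A_n$ has the form $\inj_i(a)$ with $a\br A_i$, where $\inj_i$ is a composition of $\lft$ and $\rgt$.

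For nc $B$, an element $a:\tau(A)$ realises $B\to A$ if it realises $A$ whenever $B$ holds. If $B$ is false, $a$ may thus be defined and wrong. The \emph{restriction} $\rt{B}{A}$ excludes this:
\[
a\br\rt{B}{A}\ \Def\ a:\tau(A)\land(B\to a\ne\bot)\land(a\ne\bot\to a\br A).
\]
Restriction and $\dd$ are applied only to productive formulas, which are never realised by $\bot$. We use the following rules of CFP, all of which have sequential realisers~\cite{amb}. In the first, $A_0$ and $A_1$ are nc.
\begin{gather*}
\frac{B\to A_0\lor A_1\quad\neg B\to A_0\land A_1}{\rt{B}{(A_0\lor A_1)}}\ (\rest\text{-intro})\qquad
\frac{A}{\rt{B}{A}}\ (\rest\text{-return})\qquad
\frac{\rt{B}{A}\quad B}{A}\ (\rest\text{-mp})\\[1ex]
\frac{\rt{B}{A}\quad A\to\rt{B}{A'}}{\rt{B}{A'}}\ (\rest\text{-bind})\qquad
\frac{\rt{B}{A}\quad B'\to B}{\rt{B'}{A}}\ (\rest\text{-antimon})
\end{gather*}
The return and bind rules together make $\rt{B}{A}$ monotone in $A$.

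By the Soundness Theorem of~\cite{sb}, a derivation of $P\subseteq Q$ yields a program that realises it. Conversely, we call a continuous map $F\colon D\to D$ a \emph{continuous realiser} of $P\subseteq Q$ if $p\br P(z)$ implies $F(p)\br Q(z)$, for all $p$ and $z$. An inclusion without a continuous realiser is not realised by any program.

\section{Connectives for bounded concurrency}\label{sec-conn}

\begin{defi}
Let $A$ be productive. Set $\dd_1(A)\Def A$. For finite $n\ge2$, the realisers of $\dd_n(A)$ are the tuples $\langle a_1,\dots,a_n\rangle$ with $a_i:\tau(A)$ such that some $a_i$ is defined and every defined $a_i$ realises $A$.
\end{defi}

Thus $\dd_2$ is $\dd$. From now on, indices range over $1<2<\dots<*$, unless they are said to be finite.

An element $c=\amb(a_0,a_1)$ is read as a \emph{thread tree} with an inner node at its root. Its $i$th child is the leaf $u$ if $a_i=\lft(u)$, and the thread tree $c'$ if $a_i=\rgt(c')$. Induction on the definition of $\dd_*$ shows the following. In a realiser of $\dd_*(A)$ the root is an inner node, there are only finitely many inner nodes, each of them has a leaf or an inner node as a child, and all leaves realise $A$. In particular, there is a leaf.

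The modality $\dd_*$ is a monad \cite[Section 5.3]{sb}: one has $A\to\dd_*(A)$, and $\dd_*(A)$ together with $A\to\dd_*(A')$ gives $\dd_*(A')$. We refer to the second law as \emph{bind}. Trivially, $\dd_1$ is a monad too.

Consider the following rules. In (weak), $m\le n$. In (race), $n$ is finite and the $B_i$ are nc.
\begin{gather*}
\frac{\dd_n(A)\quad A\to A'}{\dd_n(A')}\ (\text{mon})\qquad
\frac{\dd_m(A)}{\dd_n(A)}\ (\text{weak})\\[1ex]
\frac{\rt{B_1}{A}\quad\cdots\quad\rt{B_n}{A}\quad\neg(\neg B_1\land\dots\land\neg B_n)}{\dd_n(A)}\ (\text{race})
\end{gather*}

\begin{lem}\label{lem-rules}
These rules are realisable. Except for \textup{(weak)} with $2<m<n=*$, the realisers can be taken sequential.
\end{lem}
\begin{proof}
For (mon), apply the given function strictly to every thread or leaf. For (race), form the tuple of the given realisers. Some $B_i$ is true, so one thread is defined, and all defined threads are correct.

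For (weak) with finite $n$, pad the tuple with $\bot$. For $n=*$ and $m\le 2$, pad to $\langle a,b\rangle$ and return $\amb(\lft\low a,\lft\low b)$. For $n=*$ and larger finite $m$, use $e_m$, where $e_0()\Def\bot$ and
\[
e_m(a_1,\dots,a_m)\Def[a_1,\dots,a_m]\triangleright\amb(\lft\low a_1,\ \rgt\low e_{m-1}(a_2,\dots,a_m)).
\]
By induction, this is $\bot$ if all $a_i$ are. Otherwise it realises $\dd_*(A)$, provided that all defined $a_i$ realise $A$.
\end{proof}

The next rule goes in the opposite direction to (weak). Let $n\ge2$ be finite, and let $B,A_1,\dots,A_n$ be nc.
\[
\frac{B\to\dd_*(A_1\lor\dots\lor A_n)\qquad\neg B\to A_1\land\dots\land A_n}{\rt{B}{\dd_n(A_1\lor\dots\lor A_n)}}\ (\text{sort})
\]

\begin{lem}\label{lem-sort}
Rule \textup{(sort)} is realisable.
\end{lem}
\begin{proof}
For $1\le i\le n$ define
\begin{align*}
o_i\,c&\eqrec\ccase{c}{\amb(a,b)\to[o_i'\,a,\ o_i'\,b]\triangleright\nil},\\
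o_i'\,a&\eqrec\ccase{a}{\lft(\inj_i(\_))\to\nil;\ \rgt(c)\to o_i\,c}.
\end{align*}
Recursion denotes the least fixed point. Hence $o_i\,c$ is defined exactly if $c$ has a leaf of the form $\inj_i(\_)$. Set
\[
\mathbf{sort}\,c\Def[o_1c,\dots,o_nc]\triangleright\big\langle[o_1c]\triangleright\inj_1(\nil),\ \dots,\ [o_nc]\triangleright\inj_n(\nil)\big\rangle.
\]
If this is defined, it is a tuple with at least one defined thread.

Let $c$ realise the first premise. If $B$ holds, then $c$ has a leaf, and all its leaves realise the disjunction. So $\mathbf{sort}\,c$ is defined, and its $i$th thread is defined only if $A_i$ is true. If $B$ fails, all $A_i$ are true, and so all defined threads are again correct.
\end{proof}

Let $\mathrm{CFP}^+$ be CFP extended by the modalities $\dd_n$ and these four rules. The Soundness Theorem carries over, since each new rule has a realiser and (mon) supplies the monotonicity needed for fixed points. Taking $B$ true in (sort) and using ($\rest$-mp), we obtain for nc formulas $A_i$
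\begin{equation}\label{eq-collapse}
\dd_*(A_1\lor\dots\lor A_n)\to\dd_n(A_1\lor\dots\lor A_n).
\end{equation}

\begin{rem}\label{rem-hplus}
Rule (sort), followed by (weak), gives the introduction rule for restrictions of $\dd_*$ in \cite[Lemma 5.6]{sb}. The realiser $h^+$ proposed there needs to be replaced. The infinite tree $c=\amb(\lft(\lft(\nil)),\rgt(c))$ is a legitimate input when $B$ is false. On this input $h^+$ returns $c$, which realises no formula $\dd_*(A)$. We do not use $h^+$.
\end{rem}

\section{Signed digit and Gray codes with \texorpdfstring{$n$}{n} threads}\label{sec-points}

Let $\SD=\{-1,0,1\}$. For $d\in\SD$ put $\av_d(x)=(x+d)/2$ and $\II_d=\av_d[\II]$. Let $t(x)=1-2|x|$ be the tent map. Define
\begin{align*}
\Sgn(x)&\Def x\le0\lor x\ge0,& \Dig(x)&\Def\textstyle\bigvee_{d\in\SD}x\in\II_d,\\
\bD_n(x)&\Def x\ne0\to\dd_n(\Sgn(x)),& \bG_n(x)&\eqnu x\in\II\land\bD_n(x)\land\bG_n(t(x)),
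\end{align*}
\[
\bS_n(x)\eqnu\dd_n\Big(\bigvee\nolimits_{d\in\SD}(x\in\II_d\land\bS_n(2x-d))\Big).
\]
The predicates $\bS$, $\bG$, $\bS^*$, $\bG^*$ of~\cite{sb} are $\bS_1$, $\bG_1$, $\bS_*$, $\bG_*$. By (weak) and the monotonicity of greatest fixed points, $\bS_n$ and $\bG_n$ increase with $n$. We use the following known inclusions.

\begin{prop}[{\cite{ifp,amb}; \cite[Theorem 7.1, Proposition 7.3]{sb}}]\label{prop-known}
$\bS_1\subseteq\bG_1\subseteq\bS_2$ and $\bS_*\subseteq\bG_*$.
\end{prop}

Note that $t(0)=1$ and $t^k(0)=-1$ for $k\ge2$. Hence $t^k(x)=0$ holds for at most one $k$. Moreover,
\begin{equation}\label{eq-tent}
2x-d=-d\,t(x)\quad(d=\pm1,\ x\in\II_d),\qquad t(2x)=-t^2(x)\quad(x\in\II_0).
\end{equation}
The first lemma extends closure properties from \cite[Section 7]{sb} to all $n$.

\begin{lem}\label{lem-tail}
If $\bG_n(x)$, then $\bG_n(-x)$, and $\bG_n(2x-d)$ for every $d\in\SD$ with $x\in\II_d$.
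\end{lem}
\begin{proof}
By (mon), $\bD_n(x)$ implies $\bD_n(-x)$ and $\bD_n(2x)$. Since $t(-x)=t(x)$, the first claim follows. With \eqref{eq-tent} it gives the second for $d=\pm1$. For $d=0$, we have $\bG_n(t^2(x))$, hence $\bG_n(t(2x))$ by \eqref{eq-tent}. Together with $\bD_n(2x)$ this yields $\bG_n(2x)$.
\end{proof}

\begin{lem}\label{lem-sign}
Let $n\in\{1,*\}$ and $k\in\{0,1,2\}$. Then $\bG_n(x)\land\Sgn(t^k(x))\to\dd_n(\Dig(x))$.
\end{lem}
\begin{proof}
The case $k=0$ is clear. By $\bD_n(x)$, it follows that the conclusion holds whenever $x\ne0$.

Let $k=1$. If $t(x)\ge0$, then $x\in\II_0$. If $t(x)\le0$, then $x\ne0$.

Let $k=2$. If $t^2(x)\ge0$, then $x\ne0$. If $t^2(x)\le0$, then $t(x)\ne0$. So $\bD_n(t(x))$ gives $\dd_n(\Sgn(t(x)))$, and we conclude by bind and the case $k=1$.
\end{proof}

\begin{lem}\label{lem-dig}
$\bG_*(x)\to\dd_*(\Dig(x))$.
\end{lem}
\begin{proof}
For $k=0,1$, Rule (sort) turns $\bD_*(t^k(x))$ into $\rt{t^k(x)\ne0}{\dd_2(\Sgn(t^k(x)))}$. With (weak), bind and Lemma~\ref{lem-sign} we obtain $\rt{t^k(x)\ne0}{\dd_*(\Dig(x))}$. The two conditions cannot both fail. So (race) gives $\dd_2(\dd_*(\Dig(x)))$, and (weak) and bind finish the proof.
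\end{proof}

\begin{prop}\label{prop-points}
$\bG_*\subseteq\bG_2$ and $\bG_*\subseteq\bS_3$.
\end{prop}
\begin{proof}
By \eqref{eq-collapse}, $\bD_*\subseteq\bD_2$, which gives the first inclusion. For the second, assume $\bG_*(x)$. Lemma~\ref{lem-dig} and \eqref{eq-collapse} yield $\dd_3(\Dig(x))$. By Lemma~\ref{lem-tail} and (mon),
\[
\dd_3\Big(\bigvee\nolimits_{d\in\SD}(x\in\II_d\land\bG_*(2x-d))\Big).
\]
The assertion follows by co-induction.
\end{proof}

The extracted program devotes one thread to each signed digit. It computes the tail from the original Gray code, only after the threads have been sorted. In this way it never has to choose between different tails that accompany the same digit.

\begin{thm}\label{thm-points}
In $\mathrm{CFP}^+$, $\bS_m=\bG_n=\bS_*=\bG_*$ for all $m\ge3$ and $n\ge2$.
\end{thm}
\begin{proof}
$\bS_3\subseteq\bS_m\subseteq\bS_*\subseteq\bG_*\subseteq\bG_2\subseteq\bG_n\subseteq\bG_*\subseteq\bS_3$.
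\end{proof}

\section{The compact sets case}\label{sec-sets}

Let $\bK$ be the nc predicate of being a non-empty compact subset of $\II$, and put $K_d=K\cap\II_d$. A non-empty set $E\subseteq\SD$ is \emph{valid for} $K$ if $K\subseteq\bigcup_{d\in E}\II_d$ and $K_d\ne\emptyset$ for all $d\in E$. Define
\begin{align*}
\SK_n(K)&\eqnu\bK(K)\land\dd_n\Big(\bigvee\nolimits_E\big(E\text{ is valid for }K\land\bigwedge\nolimits_{d\in E}\SK_n(2K_d-d)\big)\Big),\\
\GK_n(K)&\eqnu\bK(K)\land\bG_n(\min K)\land\bG_n(\max K)\land\bigwedge\nolimits_{d=\pm1}\big(K_d\ne\emptyset\to\GK_n(t[K_d])\big).
\end{align*}
For $n=1$ and $n=*$ these are the predicates of \cite[Sections 9--11]{sb}, with the quantifiers over digits and sets of digits written out. Again they increase with $n$.

\begin{prop}[{\cite[Propositions 10.3 and 11.2]{sb}}]\label{prop-knownK}
$\SK_1\subseteq\GK_1$ and $\SK_*\subseteq\GK_*$.
\end{prop}

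For the converse direction we need a Gray code of $2K_0$ whenever the digit $0$ is chosen. Lemmas 10.8 and 11.6 of~\cite{sb} provide one if $K\subseteq\II_0$. In general, however, $\min K_0$ and $\max K_0$ jump when a point of $K$ crosses $\pm1/2$. We therefore ask for somewhat more than validity. With $a=\min K$ and $b=\max K$, consider the nc conditions
\begin{align*}
W_{\{-1\}}(K)&\Def b\le0,& W_{\{0\}}(K)&\Def K\subseteq\II_0,\\
W_{\{1\}}(K)&\Def a\ge0,& W_{\{-1,0\}}(K)&\Def b\le\tfrac12\land K\cap[-\tfrac12,0]\ne\emptyset,\\
W_{\{-1,1\}}(K)&\Def a\le0\le b,& W_{\{0,1\}}(K)&\Def a\ge-\tfrac12\land K\cap[0,\tfrac12]\ne\emptyset.
\end{align*}
Let $W(K)$ be the disjunction of these six conditions. Clearly, $W_E(K)$ implies that $E$ is valid for $K$. Furthermore, $W_E(-K)$ is equivalent to $W_{-E}(K)$.

\begin{lem}\label{lem-tailK}
Assume $\GK_n(K)$. Then:
\begin{enumerate}
\item $\GK_n(-K)$.
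\item If $W_E(K)$ and $d\in E$, then $\GK_n(2K_d-d)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Use Lemma~\ref{lem-tail} and the equations $\min(-K)=-\max K$, $\max(-K)=-\min K$ and $t[(-K)_d]=t[K_{-d}]$.

(2) For $d=\pm1$ we have $K_d\ne\emptyset$ and $2K_d-d=-d\,t[K_d]$. So (1) applies.

Let $d=0$ and $L=2K_0$. We first show that
\begin{equation}\label{eq-children}
L_e\ne\emptyset\to\GK_n(t[L_e])\qquad(e=\pm1).
\end{equation}
If $L_e=2(K_e\cap\II_0)$ is non-empty, then so are $N=t[K_e]$ and $N_1=t[K_e\cap\II_0]$. Unfolding $\GK_n(K)$ twice gives $\GK_n(t[N_1])$. By \eqref{eq-tent}, $t[L_e]=-t[N_1]$. So \eqref{eq-children} follows with (1).

It remains to derive $\bG_n(\min L)$ and $\bG_n(\max L)$. For $E=\{0\}$ these numbers are $2a$ and $2b$, and Lemma~\ref{lem-tail} applies.

For $E=\{-1,0\}$ we have $b\in\II_0$ and $\max L=2b$, so the maximum is dealt with in the same way. As for the minimum, $W_E(K)$ says that $L_{-1}\ne\emptyset$. Hence $\min L\le0$, which gives $\bD_n(\min L)$ by (weak). Moreover, $t(\min L)=\min t[L_{-1}]$, which satisfies $\bG_n$ by \eqref{eq-children}. Thus $\bG_n(\min L)$.

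For $E=\{0,1\}$, apply the preceding case to $-K$ and use (1).
\end{proof}

\begin{lem}\label{lem-choice}
Assume $\Dig(\min K)$ and $\Dig(\max K)$. Then:
\begin{enumerate}
\item $\GK_*(K)\to\dd_*(W(K))$.
\item $\GK_1(K)\to\rt{0\in K}{W(K)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $n\in\{1,*\}$, assume $\GK_n(K)$, and let $a\in\II_d$ and $b\in\II_e$. If $e=-1$, or $d=1$, or $(d,e)$ is $(-1,1)$ or $(0,0)$, then $W(K)$ holds outright. The case $(d,e)=(0,1)$ reduces to $(d,e)=(-1,0)$ by passing to $-K$.

So let $a\le0$ and $|b|\le1/2$. Put $y=\max t[K_{-1}]=2\max K_{-1}+1$. Then $\bG_n(y)$, and we have:
\begin{itemize}
\item[(i)] If $y\ge0$, then $W_{\{-1,0\}}(K)$.
\item[(ii)] If $0\in K$, then $y=1$.
\item[(iii)] If $y\le1/2$, then $\dd_n(W(K))$.
\end{itemize}
The first two statements are immediate. In the third, (ii) shows that $b\ne0$. So $\bD_n(b)$ yields $\dd_n(\Sgn(b))$. If $b\le0$, then $W_{\{-1\}}(K)$, and if $b\ge0$, then $W_{\{-1,1\}}(K)$.

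For $n=*$, Lemma~\ref{lem-dig} gives $\dd_*(\Dig(y))$. Each digit of $y$ leads to (i) or (iii), and bind applies.

For $n=1$, Rule ($\rest$-intro) gives $\rt{y\ne0}{\Sgn(y)}$. By (i) and (iii) we obtain $\rt{y\ne0}{W(K)}$. Now use (ii) and ($\rest$-antimon).
\end{proof}

\begin{prop}\label{prop-six}
$\GK_*\subseteq\GK_2$ and $\GK_*\subseteq\SK_6$.
\end{prop}
\begin{proof}
The first inclusion follows from $\bG_*\subseteq\bG_2$ by monotonicity. For the second, assume $\GK_*(K)$. By Lemma~\ref{lem-dig} for $\min K$ and $\max K$, Lemma~\ref{lem-choice}(1) and bind, we have $\dd_*(W(K))$. Hence $\dd_6(W(K))$, by \eqref{eq-collapse}. Lemma~\ref{lem-tailK}(2) and (mon) now give
\[
\dd_6\Big(\bigvee\nolimits_E\big(E\text{ is valid for }K\land\bigwedge\nolimits_{d\in E}\GK_*(2K_d-d)\big)\Big),
\]
and the assertion follows by co-induction.
\end{proof}

For deterministic Gray code, the proof in \cite[Lemma 10.9]{sb} runs four threads. They try all combinations of the first two entries in the codes of $\min K$ and $\max K$. One thread is saved by always reading the same position of both codes.

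\begin{prop}\label{prop-three}
$\GK_1\subseteq\SK_3$, with a sequential realiser.
\end{prop}
\begin{proof}
Assume $\GK_1(K)$. As in the preceding proof, it suffices to derive $\dd_3(W(K))$. Set
\[
B_0\Def a\ne0\land b\ne0,\qquad B_k\Def0\in K\land t^k(a)\ne0\land t^k(b)\ne0\quad(k=1,2).
\]
These conditions cannot all fail. Indeed, if $B_0$ fails, one of $a,b$ is $0$. So $0\in K$, and $t$ and $t^2$ do not vanish at this end point. At the other end point at most one of them vanishes.

For $x\in\{a,b\}$ and $k\le2$, Rules ($\rest$-intro) and ($\rest$-antimon) give $\rt{B_k}{\Sgn(t^k(x))}$. Since $\Sgn(a)\land\Sgn(b)$ implies $W(K)$, we obtain $\rt{B_0}{W(K)}$ by ($\rest$-bind). For $k=1,2$, Lemma~\ref{lem-sign} gives $\rt{B_k}{\Dig(a)}$ and $\rt{B_k}{\Dig(b)}$. Then $\rt{B_k}{W(K)}$ follows by Lemma~\ref{lem-choice}(2), ($\rest$-antimon) and ($\rest$-bind). Now apply (race).

All rules used, including those in the lemmas for $n=1$, have sequential realisers.
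\end{proof}

Propositions~\ref{prop-knownK} and~\ref{prop-six} close a cycle of inclusions, as in Theorem~\ref{thm-points}.

\begin{thm}\label{thm-sets}
In $\mathrm{CFP}^+$, $\SK_m=\GK_n=\SK_*=\GK_*$ for all $m\ge6$ and $n\ge2$.
\end{thm}

\section{Lower bounds}\label{sec-lower}

We treat points and compact sets together. A \emph{label} is a digit $d$ in the first case and a non-empty set $E\subseteq\SD$ in the second. A digit $d$ is \emph{valid for} $x$ if $x\in\II_d$.

For finite $n$, $i\le n$ and $q\in D$, let $\lab_i(q)$ be the label at the head of the $i$th thread of $q$. If $q$ shows no such label, let $\lab_i(q)=\bot$. This is a continuous map into the flat domain of labels. If $q$ realises $\bS_n(z)$ or $\SK_n(z)$, then some $\lab_i(q)$ is defined, and all defined ones are valid for $z$.

We test translations on a family of objects $z_s$ with parameter $s\in\Sigma$. For points, $\Sigma=\II$ and $z_s=s$. For compact sets,
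\[
\Sigma=\{(a,b)\mid-1\le a\le b\le1\},\qquad z_{(a,b)}=[a,b].
\]
Let $V_\ell$ be the interior, in $\Sigma$, of the set of all $s$ such that $\ell$ is valid for $z_s$. For points,
\[
V_{-1}=[-1,0),\qquad V_0=(-\tfrac12,\tfrac12),\qquad V_1=(0,1].
\]
For intervals, the sets $V_E$ are given by the following conditions.
\begin{equation}\label{eq-V}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l||l|l}
E&V_E&E&V_E\\\hline
\{-1\}&b<0&\{0\}&|a|<\frac12,\ |b|<\frac12\\
\{1\}&a>0&\{-1,0\}&a<0,\ |b|<\frac12\\
\{-1,1\},\ \SD&a<0<b&\{0,1\}&|a|<\frac12,\ b>0
\end{array}
\end{equation}
In both cases the $V_\ell$ cover $\Sigma$.

\begin{lem}\label{lem-robust}
For every $s\in\Sigma$ there is a realiser $r(s)$ of $\bS_1(z_s)$, respectively $\SK_1(z_s)$, with the following property. Each compact element $p\sqsubseteq r(s)$ lies below a realiser for $z_{s'}$, for all $s'$ in some neighbourhood of $s$.
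\end{lem}
\begin{proof}
Choose $\ell$ with $s\in V_\ell$, put it at the root of $r(s)$, and continue in the same way with the successors of $z_s$. The successor of $x$ under $d$ is $2x-d$. The successors of $[a,b]$ under $E$ are the intervals
\[
\big[\,2\max(a,\tfrac{d-1}{2})-d,\ \ 2\min(b,\tfrac{d+1}{2})-d\,\big]\qquad(d\in E).
\]
These are again test objects, and their parameters depend continuously on $s\in V_\ell$. By induction on $k$, the labels on the first $k$ levels of $r(s)$ remain valid for all $s'$ close to $s$. To complete them to a realiser for $z_{s'}$, attach the realisers $r(\cdot)$ of the objects reached from $z_{s'}$ after $k$ steps. Finally, a compact element below $r(s)$ involves only finitely many levels.
\end{proof}

Fix a finite number of threads. Let $\iota_j$ be the continuous map that turns a one-thread realiser into a concurrent one by placing every node in thread $j$ and leaving the other threads undefined. Elements $\iota_j(p_j)$ with pairwise different $j$ always have a common upper bound, obtained by merging their root tuples. This is so even if the $p_j$ represent different objects.

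\begin{prop}\label{prop-strict}
The following inclusions have no continuous realiser:
\begin{enumerate}
\item $\bS_{n+1}\subseteq\bS_n$ for $n<3$, and $\SK_{n+1}\subseteq\SK_n$ for $n<6$.
\item $\bS_2\subseteq\bG_1$ and $\SK_2\subseteq\GK_1$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) No set $V_\ell$ contains two of the three points $-1,0,1$. Likewise, by \eqref{eq-V}, no set $V_E$ contains two of the six parameters
\[
(-1,-1),\quad(0,0),\quad(1,1),\quad(-1,0),\quad(0,1),\quad(-1,1).
\]
Choose $s_1,\dots,s_{n+1}$ distinct from the respective list, and put $p_j=\iota_j(r(s_j))$.

Suppose that $F$ is a continuous realiser. For each $j$ there is $i_j\le n$ such that $\ell_j=\lab_{i_j}(F(p_j))$ is defined. By continuity, this label is already produced from a compact element below $r(s_j)$. By Lemma~\ref{lem-robust}, it is therefore valid on a neighbourhood of $s_j$. So $s_j\in V_{\ell_j}$, and the $\ell_j$ are pairwise different.

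Let $u$ be an upper bound of all $p_j$. By monotonicity, $\lab_{i_j}(F(u))=\ell_j$ for all $j$. Hence the $n+1$ indices $i_j\le n$ are pairwise different, which is impossible.

(2) Take realisers for $-1$ and $1$, or for $\{-1\}$ and $\{1\}$, that use only the first and only the second thread, respectively. They have a common upper bound, and so have their images under a continuous map. But the Gray codes of $-1$ and $1$ begin with the incompatible entries $\lft(\nil)$ and $\rgt(\nil)$.
\end{proof}

For the next result we use Lebesgue's covering theorem \cite[Chapter IV]{hw} in the following form. If finitely many open sets cover a square and none of them meets two opposite sides, then some point lies in three of them. This follows from the version for closed sets by shrinking the cover.

\begin{prop}\label{prop-dim}
Neither $\bG_1\subseteq\bS_1$ nor $\GK_1\subseteq\SK_2$ has a continuous realiser.
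\end{prop}
\begin{proof}
We first choose Gray codes $c(s)$ for the objects $z_s$ that depend continuously on $s$. For points, let $g(x)$ be the stream whose $k$th entry is $\lft(\nil)$, $\bot$ or $\rgt(\nil)$, according as $t^k(x)$ is negative, zero or positive. Take $c=g$.

For intervals, consider the continuous self-maps of $\Sigma$
\[
\sigma_{-1}(a,b)=\big(t(\min(a,0)),\,t(\min(b,0))\big),\qquad
\sigma_1(a,b)=\big(t(\max(b,0)),\,t(\max(a,0))\big).
\]
If $[a,b]\cap\II_d$ is non-empty, then $\sigma_d(a,b)$ is the parameter of its image under $t$. Define recursively
\[
c(a,b)=\big(g(a),\ g(b),\ c(\sigma_{-1}(a,b)),\ c(\sigma_1(a,b))\big).
\]
As the supremum of an increasing sequence of continuous maps, $c$ is continuous. By co-induction, $c(a,b)\br\GK_1([a,b])$. Note here that the component belonging to an empty half only has to be of the right type.

Suppose that $F$ is a continuous translation into the signed digit code with $n$ threads. The sets
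\[
U_\ell=\{s\in\Sigma\mid\lab_i(F(c(s)))=\ell\text{ for some }i\le n\}
\]
are open and cover $\Sigma$. Each point lies in at most $n$ of them. Since $\ell$ is valid throughout $U_\ell$, we have $U_\ell\subseteq V_\ell$.

For points and $n=1$, this is a partition of $\II$ into proper open subsets, contradicting connectedness.

For intervals, restrict the cover to the square $[-1,0]\times[0,1]\subseteq\Sigma$. By \eqref{eq-V}, each $V_E$ misses one of the sides $a=-1$ and $a=0$, and also one of the sides $b=0$ and $b=1$. By Lebesgue's theorem, $n\ge3$.
\end{proof}

We can now decide all inclusions.

\begin{thm}\label{thm-main}
Let $m,n\in\{1,2,\dots\}\cup\{*\}$. Each of the following inclusions, for points or for compact sets, is derivable in $\mathrm{CFP}^+$ if the stated condition holds. Otherwise it has no continuous realiser.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
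&\text{points}&\text{compact sets}\\\hline
\bS_m\subseteq\bS_n&m\le n\text{ or }n\ge3&m\le n\text{ or }n\ge6\\
\bS_m\subseteq\bG_n&m=1\text{ or }n\ge2&m=1\text{ or }n\ge2\\
\bG_m\subseteq\bG_n&m=1\text{ or }n\ge2&m=1\text{ or }n\ge2\\
\bG_1\subseteq\bS_n&n\ge2&n\ge3\\
\bG_m\subseteq\bS_n\ \ (m\ge2)&n\ge3&n\ge6
\end{array}
\]
\end{thm}
\begin{proof}
The positive statements follow from Theorems~\ref{thm-points} and~\ref{thm-sets}, Propositions~\ref{prop-known}, \ref{prop-knownK} and~\ref{prop-three}, and monotonicity in the index.

The negative statements in the first, second and fourth rows follow from Propositions~\ref{prop-strict}(1), \ref{prop-strict}(2) and~\ref{prop-dim}, respectively. For $m\ge2$, every signed digit predicate is derivably contained in the Gray code predicate with index $m$. So the negative statements in the third and fifth rows follow from those in the second and first.
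\end{proof}

\begin{rem}
The theorem can be stated with the binary modality alone. Put $\dd^{[1]}(A)=\dd(A)$ and $\dd^{[k+1]}(A)=\dd(A\lor\dd^{[k]}(A))$. Then $\dd^{[k]}(A)$ and $\dd_{2^k}(A)$ are realisably equivalent. In one direction, each of the $2^k$ threads follows one path of the tree until it meets a leaf. In the other, the tuple is split into halves recursively, each half guarded by $\triangleright$. So the iteration in~\cite{sb} can be stopped at depth $1$ for Gray code, at depth $2$ for signed digit streams and at depth $3$ for signed digit trees, and no earlier.
\end{rem}

\section{Sequential programs}\label{sec-seq}

The realiser of (sort) uses overlapping clauses. We show that this cannot be avoided, not even for the equivalence in~\cite{sb}.

Fix a finite $m$, and call the elements of $\NN\times\{1,\dots,m\}$ \emph{cells}. An \emph{assignment} $v$ maps each cell to $\lft(\nil)$, $\rgt(\nil)$ or $\bot$. Let $\gamma(v)$ be the stream with $k$th entry $\langle v(k,1),\dots,v(k,m)\rangle$. Write $v_\bot$ for the assignment that is $\bot$ everywhere.

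The first lemma is a form of Plotkin's activity lemma~\cite{pl}. We use computational adequacy \cite[Section 4.2]{sb}: a closed program is defined exactly if it reduces to a weak head normal form.

\begin{lem}\label{lem-needed}
Let $M$ be a closed sequential program with $M\,\gamma(v_\bot)=\bot$. Then $M$ \emph{needs} some cell $j$, that is, $M\,\gamma(v)=\bot$ whenever $v(j)=\bot$.
\end{lem}
\begin{proof}
If $M\,\gamma(v)=\bot$ for all $v$, any cell will do. Otherwise, by continuity, $M\,\gamma(u)\ne\bot$ for some $u$ of finite support.

Let $\Gamma_r$ be the open term for the first $r$ entries of the stream, with one variable for each cell and with tail $\bot$. Then $\gamma(v)=\bigsqcup_r\Gamma_r[v]$. So $M\,\Gamma_r[u]\ne\bot$ for all large $r$.

For such $r$, perform weak head reduction on $M\,\Gamma_r$, treating the variables as inert. As $M$ is sequential, each term has a single active position. The reduction cannot reach a weak head normal form, since $M\,\Gamma_r[v_\bot]=\bot$. It cannot run forever or get stuck other than at a variable, since $M\,\Gamma_r[u]\ne\bot$. So it stops with the variable of some cell $j_r$ in active position. Thus $M\,\Gamma_r[v]=\bot$ whenever $v(j_r)=\bot$.

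In particular, $j_r$ is in the support of $u$. Hence some cell $j$ equals $j_r$ for infinitely many $r$. By continuity, $M$ needs $j$.
\end{proof}

\begin{lem}\label{lem-block}
For every set $J$ of fewer than $2m$ cells there are $x\in\II$ and an assignment $v$ that is $\bot$ on $J$ such that $\gamma(v)\br\bG_m(x)$.
\end{lem}
\begin{proof}
There is at most one position $k$ all of whose cells are in $J$. If there is none, put $k=0$. Choose $x\in\II$ with $t^k(x)=0$. At every other position $k'$ we have $t^{k'}(x)\ne0$, and there is a cell outside $J$. Write the sign of $t^{k'}(x)$ into this cell, and leave all remaining cells undefined.
\end{proof}

\begin{thm}\label{thm-seq}\leavevmode
\begin{enumerate}
\item For finite $m$ and $n$, the inclusion $\bG_m\subseteq\bS_n$ has a sequential realiser if and only if $n\ge2m$.
\item None of $\bG_2\subseteq\bS_*$, $\bG_*\subseteq\bS_*$ and $\GK_*\subseteq\SK_*$ has a sequential realiser.
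\end{enumerate}
\end{thm}
\begin{proof}
(1) Given a realiser of $\bG_m(x)$, we realise $\dd_{2m}(\Dig(x))$ as follows. For $i\le m$, thread $i$ reads the $i$th component of the first entry and returns $-1$ on $\lft(\_)$ and $1$ on $\rgt(\_)$. Thread $m+i$ reads the $i$th component of the second entry, returns $0$ on $\rgt(\_)$, and diverges otherwise.

All answers are valid, because an entry is unconstrained only if $x=0$ or $t(x)=0$, respectively, and then the answers based on it are valid anyway. If $x\ne0$, one of the first $m$ threads answers. If $x=0$, then $t(x)=1$, and one of the others does. Lemma~\ref{lem-tail}, (mon) and co-induction now give a sequential realiser of $\bG_m\subseteq\bS_{2m}$. For larger $n$ use (weak).

Conversely, let $F$ be a sequential realiser and $n<2m$. The stream $\gamma(v_\bot)$ lies below realisers for both $-1$ and $1$, and no digit is valid for both. So $F\,\gamma(v_\bot)$ shows no label. By Lemma~\ref{lem-needed}, each of the $n$ sequential programs $\lab_i\circ F$ needs a cell. Apply Lemma~\ref{lem-block} to these cells. We get a realiser $\gamma(v)$ for which $F\,\gamma(v)$ shows no label, a contradiction.

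(2) Let $m=2$, and suppose that $F$ is a sequential realiser of $\bG_2\subseteq\bS_*$. Call a position in a thread tree \emph{occupied} if it holds an inner node or a leaf with a label. For a fixed position, this can be tested by a sequential program that diverges in the negative case.

The tree $q=F\,\gamma(v_\bot)$ lies below realisers of $\bS_*(-1)$ and of $\bS_*(1)$. So it has only finitely many inner nodes and no leaf with a label. If $q$ has no inner node, let $Y$ consist of the root position. Otherwise let $Y$ consist of the two children of an inner node of maximal depth. In both cases, no position in $Y$ is occupied in $q$.

By Lemma~\ref{lem-needed}, the test for each position in $Y$, composed with $F$, needs a cell. As $|Y|\le2<2m$, Lemma~\ref{lem-block} gives a realiser $\gamma(v)$ such that no position in $Y$ is occupied in $F\,\gamma(v)$. Since $F\,\gamma(v)\sqsupseteq q$, this tree either has no inner node at its root or has an inner node without an occupied child. So it does not realise $\bS_*(x)$ for any $x$, a contradiction.

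The other two statements reduce to this one. By Lemma~\ref{lem-rules}, $\bG_2\subseteq\bG_*$ has a sequential realiser. So have $\bG_*(x)\to\GK_*(\{x\})$ and $\SK_*(\{x\})\to\bS_*(x)$, which follow by co-induction. For the latter, use (mon) to pass from $E$ to its least digit.
\end{proof}

Thus two Gray code threads correspond to three signed digit threads in the language of~\cite{sb}, but require four in the language of~\cite{amb}.

\section{Digital trees and the Hausdorff metric}\label{sec-trees}

The predicate $\SK_n$ prescribes how $K$ is to be cut into pieces. In the representation of Berger and Spreen~\cite{bs} the pieces may be chosen freely. Its concurrent version is
\[
\bC_n(K)\eqnu\bK(K)\land\dd_n\Big(\bigvee\nolimits_E(\exists(L_d)_{d\in E})\big(K=\bigcup\nolimits_{d\in E}\av_d[L_d]\land\bigwedge\nolimits_{d\in E}\bC_n(L_d)\big)\Big).
\]

Let $\mathcal K(\II)$ be the space of non-empty compact subsets of $\II$ with the Hausdorff metric. A \emph{digital tree} is a non-empty, prefix-closed set $T$ of words over $\SD$ without maximal elements. Its value $|T|$ is the set of reals coded by its infinite paths. We use the following facts from \cite[Section 4]{bs}. The digital trees form a compact metric space, in which two trees are close if they agree up to a large height. The map $T\mapsto|T|$ is continuous and onto $\mathcal K(\II)$. Finally, $|T|=\bigcup_d\av_d[\,|T_d|\,]$, where the $T_d$ are the immediate subtrees of $T$. Hence $T$, read as an element of $D$, realises $\bC_1(|T|)$.

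For a word $w$ over $\SD$, let $\av_w$ be the corresponding composition of the maps $\av_d$.

\begin{lem}\label{lem-value}
An element $p$ realises $\bC_n(L)$ for at most one $L$, which we denote by $|p|$. On the set of such realisers, with the relative Scott topology, $p\mapsto|p|$ is continuous. Moreover, $p\sqsubseteq p'$ implies $|p|=|p'|$.
\end{lem}
\begin{proof}
Let $p\br\bC_n(L)$. Unfold the definition $k$ times, selecting one defined thread, or one leaf, at every choice. This yields a set $X$ of words of length $k$ such that the intervals $\av_w[\II]$ with $w\in X$ cover $L$ and all meet $L$. Only a compact element $p_0\sqsubseteq p$ has been inspected.

If $p'\sqsupseteq p_0$ realises $\bC_n(L')$, the same selections are available in $p'$. So the same intervals cover $L'$ and meet $L'$. The distance between $L$ and $L'$ is therefore at most $2^{1-k}$. All three assertions follow.
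\end{proof}

For $0<\delta<1/2$ and $s\in[-1,0]$, let $H_\delta(s)=\II\setminus(s,s+\delta)$. This set depends continuously on $s$ and has distance $\delta/2$ from $\II$. The next argument is of a kind familiar from the theory of continuous selections, going back to~\cite{mi}.

\begin{lem}\label{lem-gap}
There are no $E\subseteq\SD$ and continuous maps $L_d\colon[-1,0]\to\mathcal K(\II)$, for $d\in E$, such that $H_\delta(s)=\bigcup_{d\in E}\av_d[L_d(s)]$ for all $s$.
\end{lem}
\begin{proof}
Suppose there are. Points below $-1/2$ can only be covered by the digit $-1$. So $-1\in E$. The function $f(s)=\max\av_{-1}[L_{-1}(s)]$ is continuous, and $f(s)\in H_\delta(s)$. We have $f(0)\le0$. Also $f(-1)\ge-1+\delta$, since $-1+\delta$ is a point of $H_\delta(-1)$ below $-1/2$. By the intermediate value theorem, $f(s)=s+\delta/2$ for some $s$. But this point is not in $H_\delta(s)$.
\end{proof}

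\begin{thm}\label{thm-trees}\leavevmode
\begin{enumerate}
\item For no finite $n$ does $\bC_{n+1}\subseteq\bC_n$ have a continuous realiser.
\item There is no continuous map $c\colon\mathcal K(\II)\to D$ with $c(K)\br\bC_*(K)$ for all $K$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Suppose that $F$ is a continuous realiser. Let $T^\circ$ be the tree of all words over $\{-1,1\}$. Each of the $n+1$ elements $F(\iota_j(T^\circ))$ has a labelled thread. So there are $j\ne j'$ and $i\le n$ such that thread $i$ is labelled in both $F(\iota_j(T^\circ))$ and $F(\iota_{j'}(T^\circ))$. By continuity, there is $k$ such that these labels are the same for all trees in
\[
Z=\{T\mid T\text{ agrees with }T^\circ\text{ up to height }k\}.
\]
Let $E$ be the label obtained for $j$. For $T\in Z$ and $d\in E$, let $\Lambda_d(T)$ be the value of the $d$-component of thread $i$ in $F(\iota_j(T))$. Then $|T|=\bigcup_{d\in E}\av_d[\Lambda_d(T)]$. By Lemma~\ref{lem-value}, $\Lambda_d$ is continuous.

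We claim that $\Lambda_d(T)$ depends only on $|T|$. Let $T,T'\in Z$ both have value $K$. The supremum $u$ of $\iota_j(T)$ and $\iota_{j'}(T')$ realises $\bC_{n+1}(K)$. Thread $i$ of $F(u)$ lies above thread $i$ of $F(\iota_j(T))$ and above thread $i$ of $F(\iota_{j'}(T'))$. So all three have label $E$, and by Lemma~\ref{lem-value} their $d$-components have the same value. Thus $\Lambda_d(T)$ is determined by $T'$. Keeping $T'$ fixed and varying $T$ proves the claim.

Since $Z$ is compact, $T\mapsto|T|$ is a quotient map from $Z$ onto its image. So $\Lambda_d$ induces a continuous map on this image. The image contains every $K$ that meets all intervals $\av_w[\II]$ with $w\in\{-1,1\}^k$. To see this, attach to each such $w$ a tree with value $\av_w^{-1}[K\cap\av_w[\II]]$. In particular, for small $\delta$ the image contains all sets $H_\delta(s)$. This contradicts Lemma~\ref{lem-gap}.

(2) Suppose there is such a map. The thread tree $c(\II)$ has a leaf with some label $E$. By continuity, $c(K)$ has a leaf with label $E$ at the same position for all $K$ close to $\II$. For small $\delta$ this includes all $H_\delta(s)$. By Lemma~\ref{lem-value}, the values of the components of this leaf depend continuously on $s$. This again contradicts Lemma~\ref{lem-gap}.
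\end{proof}

Tsuiki's code embeds $\II$ continuously into a domain of partial streams. Part (2) shows that a code doing the same for $\mathcal K(\II)$ has no continuous translation into $\bC_*$, and hence none into any $\bC_n$. On the other hand, $\GK_1\subseteq\SK_3\subseteq\bC_3$, where the last inclusion follows by co-induction with $L_d=2K_d-d$. So realisers of $\GK_1(K)$ cannot be chosen continuously in $K$, and the same has to be true of any code used in its place.

\section{Conclusion}

The unbounded concurrency in the equivalence theorems of Spreen and Berger can be replaced by a fixed number of threads: two for Gray code, three for signed digit streams, and six for signed digit trees. Deterministic Gray code needs two signed digit threads for points and three for compact sets. All these numbers are exact in the domain semantics of CFP.

The upper bounds depend on two features of the setting. One is the parallel case construct, without which even the unbounded equivalences are not realisable. The other is that a label determines the objects that remain to be coded. This fails for arbitrary digital trees, and for them the hierarchy is infinite.

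For sequential programs we have determined the cost of translating $m$-thread Gray code only for points. For compact sets it is three if $m=1$, by Propositions~\ref{prop-three} and~\ref{prop-dim}. We do not know its value for larger $m$.

\begin{thebibliography}{99}

\bibitem{be}
U.~Berger. Extracting non-deterministic concurrent programs. In \emph{Computer Science Logic (CSL 2016)}, LIPIcs 62, 26:1--26:21, 2016.

\bibitem{gauss}
U.~Berger, M.~Seisenberger, D.~Spreen and H.~Tsuiki. Concurrent Gaussian elimination. In \emph{Mathematics for Computation (M4C)}, 223--250. World Scientific, 2023.

\bibitem{bs}
U.~Berger and D.~Spreen. A coinductive approach to computing with compact sets. \emph{Journal of Logic and Analysis} 8, 2016. arXiv:1510.08498.

\bibitem{ifp}
U.~Berger and H.~Tsuiki. Intuitionistic fixed point logic. \emph{Annals of Pure and Applied Logic} 172(3):102903, 2021.

\bibitem{amb}
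U.~Berger and H.~Tsuiki. Extracting total Amb programs from proofs. In \emph{Programming Languages and Systems (ESOP 2022)}, LNCS 13240, 85--113, 2022. Extended version: arXiv:2307.12454.

\bibitem{hw}
W.~Hurewicz and H.~Wallman. \emph{Dimension Theory}. Princeton University Press, 1941.

\bibitem{mi}
E.~Michael. Topologies on spaces of subsets. \emph{Transactions of the American Mathematical Society} 71:152--182, 1951.

\bibitem{pl}
G.~D.~Plotkin. LCF considered as a programming language. \emph{Theoretical Computer Science} 5:223--255, 1977.

\bibitem{sb}
D.~Spreen and U.~Berger. Computing with infinite objects: the Gray code case. \emph{Logical Methods in Computer Science} 19(3):1:1--1:62, 2023. arXiv:2105.14261.

\bibitem{ts}
H.~Tsuiki. Real number computation through Gray code embedding. \emph{Theoretical Computer Science} 284:467--485, 2002.

\bibitem{ts04}
H.~Tsuiki. Compact metric spaces as minimal-limit sets in domains of bottomed sequences. \emph{Mathematical Structures in Computer Science} 14:853--878, 2004.

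\end{thebibliography}

\end{document}
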